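# A short proof of the quantum trace theorem for SL₃ and SLₙ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas constructed an invariant of framed oriented links in a thickened triangulated surface, with values in the SL₃ Fock–Goncharov quantum torus. His proof checks a list of isotopy moves by computer. We give a short proof by hand that is the same for every SLₙ. Apart from general position, the only result we quote is the existence of the Reshetikhin–Turaev functor for the vector representation.

## 1. The theorem

Fix $n\ge2$ and $\omega^{1/2}\in\mathbb C^\times$, and put $q=\omega^{n^2}$. Every fractional power of $q$ below is an integer power of $\omega^{1/2}$. Write
$$i^*=n+1-i,\qquad \zeta=(-1)^{n-1}q^{1/n-n},\qquad [n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}.$$

Let $\mathfrak S$ be an oriented punctured surface, possibly with boundary, with an ideal triangulation $\lambda$. A *link* is a framed oriented compact 1-manifold properly embedded in $\mathfrak S\times(0,1)$. Its endpoints over each boundary edge must have distinct heights and upward framing. It is *stated* if each endpoint carries a state in $\{1,\dots,n\}$. We write $K\cdot K'$ for $K$ placed below $K'$.

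Draw each triangle $T$ of $\lambda$ as an equilateral triangle, cut into $n^2$ *small triangles* with vertex set $\Theta$. A small triangle is *white* if it points the same way as $T$, and *black* otherwise. For a triangle $t$ with counterclockwise vertices $v_1,v_2,v_3$ and functions $f,g$ on them, put
$$B_t(f,g)=\sum_{i\in\mathbb Z/3}\bigl(f(v_i)g(v_{i+1})-f(v_{i+1})g(v_i)\bigr),\qquad
\langle f,g\rangle=\sum_{t\text{ white}}B_t(f,g)-\sum_{t\text{ black}}B_t(f,g).$$
The second form is that of the Fock–Goncharov quiver. The quantum torus $\mathcal T(T)$ has a basis of Weyl-ordered monomials $X^f$, where $f:\Theta\to\frac1n\mathbb Z$ vanishes at the corners of $T$. Its product is
$$X^fX^g=q^{\langle f,g\rangle/2}X^{f+g}.$$
The algebra $\mathcal T(\lambda)\subset\bigotimes_T\mathcal T(T)$ is spanned by the monomials whose exponents agree on glued sides.

**Theorem.** *There is a function $\mathrm{Tr}$ from stated links in $\mathfrak S\times(0,1)$ to $\mathcal T(\lambda)$ with the following properties.*

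- **(A)** *It is invariant under isotopy.*
- **(B)** *It satisfies the HOMFLYPT relation $q^{-1/n}\,\mathrm{Tr}\,K_+-q^{1/n}\,\mathrm{Tr}\,K_-=(q^{-1}-q)\,\mathrm{Tr}\,K_0$.*
- **(C)** *A trivial unknot contributes a factor $(-1)^{n-1}[n]$. A positive or negative kink contributes $\zeta^{\pm1}$.*
- **(D)** *If $\omega^{1/2}=1$ and $K$ is closed and blackboard framed, then $\mathrm{Tr}\,K$ is the product of the classical trace polynomials [D1, §2.7] of the projections of its components.*
- **(E)** $\mathrm{Tr}(K\cdot K')=\mathrm{Tr}\,K\;\mathrm{Tr}\,K'$.
- **(F)** *If $\mathfrak S$ is glued from two triangulated surfaces, which cut $K$ into $K_1$ and $K_2$, then $\mathrm{Tr}\,K=\sum\mathrm{Tr}\,K_1\otimes\mathrm{Tr}\,K_2$, summed over the states at the cut points.*
- **(G)** *It is Douglas's state sum [D1, §5.3]. That is, thicken the edges to biangles, and suppose $K$ meets the triangles in flat corner arcs at distinct heights. Then $\mathrm{Tr}\,K$ is obtained by summing, over states, the product of the Reshetikhin–Turaev invariants of the biangle pieces and the entries of the quantum left and right matrices of the arcs, multiplied from low to high.*

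For $n=3$, (A)–(C) are the main theorem of [D1, §4.3], and (D)–(F) are its Complement.

### Earlier proofs

Bonahon and Wong [BW] proved the case $n=2$ by checking moves between links in good position. Lê [L] and Costantino–Lê [CL] simplified this using stated skein algebras.

Douglas [D1] proved the case $n=3$. He reduces the oriented moves to eight identities between noncommutative matrices and verifies them by computer. Kim [K] extended the invariant to SL₃ webs, using Higgins's stated skein algebras [H].

For all $n$, Douglas [D2] proved that the left and right matrices are quantum matrices. Chekhov and Shapiro [CS] proved R-matrix and groupoid relations for them. Lê and Yu [LY] constructed the quantum trace for SLₙ webs through the structure theory of the stated skein algebras of Lê and Sikora [LS]. Their introduction also describes the shortest earlier route to existence that I know: split the skein algebra into triangles, use a presentation of the algebra of a triangle, and check its relations with the theorems of [CS].

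### What is new

The theorem is known, and the contribution is the proof. It has two simplifications.

1. **One formula for the triangle.** Formula (7) defines the invariant of an arbitrary link over a triangle, and it is visibly isotopy invariant. We need no good position, no list of moves, and no skein algebra. The identities behind Douglas's hardest moves, II and IV, are not used for (A)–(C).
2. **Commuting local weights.** The SLₙ normalization amounts to treating $T$ as one more small triangle, with parameter $q^{-1/n}$ (Lemma 2). Each matrix identity we need then reduces to a one-line check at a white triangle and another at a black one.

Several ideas are borrowed. Cutting along edges, and viewing a triangle as a biangle with an extra puncture, come from stated skein theory [L, CL, H, LS]. Factoring into commuting local pieces goes back to [FG] and is used in [D2]. Lemmas 3 and 4 are, up to normalization, identities of [CS] and [D2], reproved here. The proof of Lemma 4 quantizes the reorientation of a planar network [P]. We do not treat webs, injectivity or changes of triangulation, which are not part of Douglas's theorem.

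## 2. The biangle

Let $\mathfrak B=[0,1]\times\mathbb R$. Links in $\mathfrak B\times(0,1)$ are called *tangles*. They form the usual monoidal category of framed oriented tangles. An object is a word in $\pm$ listing the endpoints on a wall from low to high, with $+$ for a rightward strand. Composition goes from left to right, and the tensor product is stacking.

A *U-turn* is a blackboard-framed arc with embedded projection and both ends on the same wall. Along its orientation it rises or falls, and it turns left or right. The category is generated by the U-turns and the two crossings on $++$.

The rows of the matrix of a tangle are indexed by states on the left wall, and its columns by states on the right wall. When we record a single arc by an $n\times n$ matrix, the row is its initial state and the column is its final state. We put $(A\otimes A')_{ij,kl}=A_{ik}A'_{jl}$, in this order.

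Define $R$ on row vectors by $(\mathbf e_i\otimes\mathbf e_i)R=q^{-1}\mathbf e_i\otimes\mathbf e_i$ and, for $i<j$,
$$(\mathbf e_j\otimes\mathbf e_i)R=\mathbf e_i\otimes\mathbf e_j,\qquad
(\mathbf e_i\otimes\mathbf e_j)R=\mathbf e_j\otimes\mathbf e_i+(q^{-1}-q)\,\mathbf e_i\otimes\mathbf e_j .$$
Then
$$R^2=(q^{-1}-q)R+1.\tag{1}$$
Put $C=q^{1/n}R$ and $\mu=\operatorname{diag}\bigl((-q)^{n+1-2i}\bigr)$. This is the standard enhanced R-matrix, normalized so that $\operatorname{tr}_2\bigl(C^{\pm1}(1\otimes\mu)\bigr)=\zeta^{\pm1}$.

**Quoted result** ([RT], [T]; see also [Ka, Ch. XII]). *There is a monoidal functor $F$ from tangles to complex matrices, with $n$ states at each endpoint, that satisfies* (B) *and* (C) *and sends the positive crossing on $++$ to $C$. The top strand of a rightward braid is closed off by a rising left U-turn followed by a falling left U-turn, and the product of their matrices is $\mu$. When $\omega^{1/2}=1$, every crossing is sent to the flip of tensor factors.*

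The basis at leftward endpoints can still be chosen freely. Let $J$ be the antidiagonal matrix with
$$J_{ii^*}=q^{(1-n)/2n}(-q)^{1-i},$$
and let $\bar J$ be obtained from it by inverting $\omega^{1/2}$. Then $J^2=\zeta$, $\bar J^2=\zeta^{-1}$ and $J\bar J=\mu$.

**Lemma 1.** *The basis can be chosen so that the U-turns on either wall have the following matrices.*

| | left | right |
|---|---|---|
| rising | $J$ | $J^{-1}$ |
| falling | $\bar J$ | $\bar J^{-1}$ |

*The value of $F$ on a stated tangle is then unchanged by a half-turn of $\mathfrak B$.*

*Proof.* Choose the basis so that the rising left U-turn on the left wall has matrix $J$. The falling left U-turn on the right wall then has matrix $J^{-1}\mu=\bar J$.

Slide the ends of a left U-turn past each other along their wall. It becomes a right U-turn with a kink, which is positive if the arc rises and negative if it falls. This gives two more values, $\zeta^{-1}J=J^{-1}$ and $\zeta\bar J=\bar J^{-1}$. A left and a right U-turn on opposite walls, both rising or both falling, compose to a straight strand. This gives the other four values.

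It suffices to check half-turn invariance on generators, and the table does this for U-turns. Let $C'$ be the matrix of the positive crossing on $--$, with rows indexed by initial states. Sliding a crossing around two nested rising left U-turns gives $CN=NC'$, where
$$(\mathbf e_i\otimes\mathbf e_j)N=J_{ii^*}J_{jj^*}\,\mathbf e_{j^*}\otimes\mathbf e_{i^*}.$$
Since $i<j$ is equivalent to $j^*<i^*$, the matrix $N$ commutes with $R$. Hence $C'=C$. ∎

This is the normalization of [D1, §5.2], whose matrix $\mathbf U^q$ is $J^{\mathsf T}=\bar J^{-1}$.

## 3. The Fock–Goncharov matrices

### Paths

Label the sides of $T$ by $a,b,c$. Put $\eta=1$ if this order is clockwise and $\eta=-1$ otherwise. Label each side of a small triangle by the parallel side of $T$.

A *path toward $c$* starts at the midpoint of a small edge and ends on the side $c$ of $T$. It crosses white triangles from $a$ or $b$ to $c$, and black triangles from $c$ to $a$ or $b$. Paths toward $a$ and $b$ are defined likewise.

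When a path enters or leaves $T$, its *state* is the position $1,\dots,n$ of the small edge it crosses, counted from the traveller's right. Thus the entry and exit states of one small edge are exchanged by $*$.

For a path $\gamma$ across $T$, let $f_\gamma$ be the indicator function of the vertices on its left. For any $f$, let $f^\circ$ be $f$ minus the affine function that agrees with it at the corners of $T$. For distinct sides $r,s$ define
$$M^{rs}_{ij}=\sum_\gamma X^{f_\gamma^\circ},$$
summed over the paths toward $s$ that enter through $r$ with state $i$ and leave with state $j$.

These are the quantum left and right matrices of [D1, §§2.5, 2.6, 3.3], multiplied out. To compare the definitions, number the strips parallel to the third side from the traveller's right. Along the line between strips $j$ and $j+1$, Douglas's product has, in the order in which they are passed:

- a factor $X_v^{-j/n}\operatorname{diag}(X_v,\dots,X_v,1,\dots,1)$, with $j$ entries $X_v$, for each vertex $v$;
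- a factor $1+E_{j,j+1}$ (left turn) or $1+E_{j+1,j}$ (right turn) for each small edge.

In the expansion, the matrix index records the strip containing the path, and choosing a matrix unit $E$ means crossing that edge. The vertex $v$ contributes the exponent $f_\gamma(v)-j/n=f^\circ_\gamma(v)$.

For example, let $n=3$ and $\eta=1$. Name the coordinates on $a$ and $b$ as $W,Z,W',Z'$ in clockwise order, and call the central one $X$. With brackets denoting Weyl ordering,
$$M^{ab}=\left[(WZ^2XW'^2Z')^{-1/3}\begin{pmatrix}WZXW'Z'&WZ(X+1)W'&WZ\\0&ZW'&Z\\0&0&1\end{pmatrix}\right].$$

### Local weights

Let $t$ range over the small triangles *and $T$ itself*, and put
$$q_t=q\ \ (t\text{ white}),\qquad q_t=q^{-1}\ \ (t\text{ black}),\qquad q_T=q^{-1/n}.$$
Let $\mathcal A_t$ have basis $x_t^f$, where $f$ is an integer function on the three vertices of $t$, taken modulo constants. Its product is $x_t^fx_t^g=q_t^{B_t(f,g)/2}x_t^{f+g}$. Let $\mathcal A=\bigotimes_t\mathcal A_t$. For $f:\Theta\to\mathbb Z$, put $x^f=\bigotimes_t x_t^{f|_t}$.

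**Lemma 2.** *The map $x^f\mapsto X^{f^\circ}$ is an algebra homomorphism from the span of the $x^f$ to $\mathcal T(T)$.*

*Proof.* The basis element $x^f$ determines $f$ up to a constant, so the map is well defined. We have $x^fx^g=q^{\Omega(f,g)/2}x^{f+g}$, where $\Omega=\langle\ ,\ \rangle-\frac1nB_T$. It suffices to show that $\Omega(\ell,g)=0$ whenever $\ell$ is affine, because then $\Omega(f,g)=\Omega(f^\circ,g^\circ)=\langle f^\circ,g^\circ\rangle$.

By linearity and symmetry, take $\ell$ to be $0$ on a horizontal bottom side and $1$ at the top corner. For a horizontal segment $e$, let $\Delta(e)=g(\text{left end})-g(\text{right end})$. A small triangle of either colour with horizontal side $e$ has $B_t(\ell,g)=\frac1n\Delta(e)$. Each interior $e$ borders one white and one black triangle, so these terms cancel in $\langle\ell,g\rangle$. The terms along the bottom side telescope to $\frac1nB_T(\ell,g)$. ∎

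Let $w_{rs}=x_t^f\in\mathcal A_t$, where $f$ is the indicator function of the vertices to the left of an arc crossing $t$ from $r$ to $s$. The definition of $B_t$ gives, for every labelling,
$$w_{ba}=w_{ab}^{-1},\qquad w_{ab}w_{bc}=q_t^{-\eta/2}w_{ac},\qquad w_{bc}w_{ab}=q_t^{\eta/2}w_{ac}.\tag{2}$$

The *weight* of a path is the product of the elements $w$ of the small triangles it crosses. These factors commute. Let $P^{rs}$ be defined like $M^{rs}$, with the weight of $\gamma$ in place of $X^{f_\gamma^\circ}$, and write $w^T_{rs}$ for $w_{rs}\in\mathcal A_T$. Then $x^{f_\gamma}$ is $w^T_{rs}$ times the weight of $\gamma$, so Lemma 2 sends $w^T_{rs}P^{rs}$ to $M^{rs}$. We may therefore prove identities for the $M^{rs}$ by computing with $w^T_{rs}P^{rs}$.

Consider functions $\psi$ from small edges to row vectors over $\mathcal A$. Write $\psi_a,\psi_b,\psi_c$ for the values on the sides of a small triangle. The *path equations toward $c$* are
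$$\text{white: }\ \psi_a=w_{ac}\psi_c,\quad\psi_b=w_{bc}\psi_c;\qquad\qquad
\text{black: }\ \psi_c=w_{cb}\psi_b+w_{ca}\psi_a.\tag{3}$$
A solution is determined by its values on the side $c$ of $T$, by summing over paths. If those values, listed by exit state, are the rows of a matrix $Y$, then the values on $a$ and $b$, listed by entry state, are the rows of $P^{ac}Y$ and $P^{bc}Y$. Let $\psi^c$ be the solution with $Y=1$.

### Two identities

**Lemma 3 (exchange).**

1. *Each $M=M^{rs}$ satisfies $(M\otimes M)C=C(M\otimes M)$.*
2. *If $\eta=1$, $u$ is a row of $M^{ac}$ and $v$ is a row of $M^{bc}$, then $(v\otimes u)C=u\otimes v$.*

*Proof.* Call a list of row vectors a *chain* if
$$(u\otimes u)R=q^{-1}u\otimes u\ \text{ for each }u,\qquad (v\otimes u)R=u\otimes v\ \text{ whenever }u\text{ precedes }v.$$

Take $\eta=1$, and draw $c$ at the bottom, $a$ on the left and $b$ on the right. Sweep a polygonal line from $c$ to $a\cup b$, across one small triangle at a time. We claim that the values of $\psi^c$ along it, read from left to right, always form a chain. Initially they are $\mathbf e_1,\dots,\mathbf e_n$, which do.

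At each step the new weights commute with all entries of the current list. So the relations between new vectors and unchanged ones hold by linearity, and only the relations among new vectors need checking.

*A white triangle* replaces $u$ by the pair $w_{ac}u,\ w_{bc}u$. This pair is a chain, because (2) gives $w_{bc}w_{ac}=q\,w_{ac}w_{bc}$.

*A black triangle* replaces consecutive vectors $u,v$ by $z=w_{cb}u+w_{ca}v$. Here (2) gives $w_{ca}w_{cb}=q\,w_{cb}w_{ca}$, so
$$z\otimes z=w_{cb}^2\,u\otimes u+w_{ca}^2\,v\otimes v+w_{cb}w_{ca}\,(v\otimes u)(R+q).$$
By (1), $(R+q)R=q^{-1}(R+q)$. Hence $(z\otimes z)R=q^{-1}z\otimes z$, and the claim follows.

So the rows of $P^{ac}$, followed by those of $P^{bc}$, form a chain. By (1), $R$ acts on tensor products of members of a chain by the same three formulas as on the $\mathbf e_i\otimes\mathbf e_j$. This says that $P\otimes P$ commutes with $R$ for $P=P^{ac}$ and $P=P^{bc}$. Rotating the labels gives part 1 for all six matrices. Part 2 follows from the chain relation and $w^T_{bc}w^T_{ac}=q^{-1/n}w^T_{ac}w^T_{bc}$. ∎

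**Lemma 4 (composition).** *For every labelling,*
$$M^{ac}J^{\eta}M^{cb}=M^{ab},\qquad M^{bc}J^{\pm1}M^{cb}=J^{\pm1}.\tag{4}$$
*The same holds with $\bar J$ in place of $J$, if the entries of the two matrices $M$ are multiplied in the opposite order.*

*Proof.* Using (2), rewrite the path equations toward $b$ as
$$\text{white: }\ \psi_a=q^{-\eta/2}w_{ac}\psi_c,\quad\psi_b=w_{bc}\psi_c;\qquad
\text{black: }\ \psi_c=w_{cb}\psi_b-q^{-\eta/2}w_{ca}\psi_a.\tag{5}$$
These differ from (3) only by scalars, which a rescaling removes. Number the lines parallel to $a$ by $0,\dots,n$, starting from $a$, and put
$$\rho(e)=\begin{cases}(-q)^{-k}&\text{if $e$ lies on line $k$},\\ q^{-1/2}(-q)^{1-k}&\text{if $e$ joins lines $k-1$ and $k$}.\end{cases}$$
In every small triangle $\rho_b=\rho_c$. In a white one $\rho_a=q^{1/2}\rho_c$, and in a black one $\rho_a=-q^{-1/2}\rho_c$. Since $\psi^b$ solves (5), the function $\rho^\eta\psi^b$ solves (3).

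Now read off its boundary values. Put $J_0=q^{-1/2n}J$, so that $\rho=(J_0)_{kk^*}$ between lines $k-1$ and $k$. Between these lines, the exit state on $c$ and the entry state on $b$ both equal $k$ if $\eta=1$, and both equal $k^*$ if $\eta=-1$. So the values of $\rho^\eta\psi^b$ on $c$, $a$ and $b$ are the rows of $J_0^\eta P^{cb}$, $P^{ab}$ and $J_0^\eta$, respectively. Therefore
$$P^{ac}J_0^\eta P^{cb}=P^{ab},\qquad P^{bc}J_0^\eta P^{cb}=J_0^\eta .$$
By (2), $w^T_{ac}w^T_{cb}=q^{-\eta/2n}w^T_{ab}$ and $w^T_{bc}w^T_{cb}=1$. This gives (4), with either sign in the second identity because $J^{-1}$ is a multiple of $J$.

Finally, the opposite algebra of $\mathcal T(T)$ is the same quantum torus, with the same basis, for the parameter $\omega^{-1/2}$. Applying (4) to it gives the last assertion. ∎

## 4. The triangle

A *corner arc* is a flat, blackboard-framed arc joining two distinct sides of $T$.

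**Proposition 5.** *There is an isotopy invariant $\Phi$ of stated links in $T\times(0,1)$, with values in $\mathcal T(T)$, that satisfies* (B), (C) *and the following.*

1. *If a tangle $\tau$ is attached to $K$ along any side, then $\Phi(K\cup\tau)=\sum F(\tau)\Phi(K)$, summed over the states on the common wall.*
2. *A corner arc from $r$ to $s$ has matrix $M^{rs}$.*
3. $\Phi(K\cdot K')=\Phi(K)\Phi(K')$.

*Proof.* Identify $T$ with $\mathfrak B\setminus\{(0,0)\}$, with sides
$$a=\{0\}\times(-\infty,0),\qquad b=\{0\}\times(0,\infty),\qquad c=\{1\}\times\mathbb R.$$
This order is clockwise. Fix a smooth $h:T\to[0,1]$ that equals $1$ near $b$ and $0$ near $a$ and $c$. Let $\hat K$ be the image of $K$ under
$$(p,z)\mapsto\bigl(p,\tfrac12(z+h(p))\bigr).$$
The endpoints of $\hat K$ on $a$ lie below those on $b$. So $\hat K$ is a tangle once the puncture is filled in, and isotopic links give isotopic tangles.

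For $r\in\{a,b\}$, put $G^r_+=M^{rc}$ and $G^r_-=(M^{cr})^{\mathsf T}$. For a word $\epsilon$, put $G^r_\epsilon=G^r_{\epsilon_1}\otimes G^r_{\epsilon_2}\otimes\cdots$. If $K$ has the words $\epsilon$ on $a$ and $\delta$ on $b$, then $\hat K$ has the word $\epsilon\delta$ on its left wall.

We first note that, for every tangle $\tau:\epsilon\to\epsilon'$,
$$G^r_\epsilon\,F(\tau)=F(\tau)\,G^r_{\epsilon'}.\tag{6}$$
Since $F$ has scalar entries, (6) is preserved by composition and tensor product. For the crossings on $++$ it is Lemma 3(1). For a rising U-turn it is the second identity in (4), and for a falling U-turn it is the $\bar J$ version. These tangles generate, so (6) holds.

Now define
$$\boxed{\ \Phi(K)=(G^a_\epsilon\otimes G^b_\delta)\,F(\hat K).\ }\tag{7}$$
The states of $K$ select an entry of this matrix. Isotopy invariance, (B) and (C) are inherited from $F$.

*Part 1.* Attaching $\tau$ along $c$, $a$ or $b$ changes $\hat K$ to $\hat K\tau$, $(\tau\otimes1)\hat K$ or $(1\otimes\tau)\hat K$. The first case is functoriality of $F$, and the other two follow from (6).

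*Part 2.* If the arc meets $c$, then $\hat K$ is a straight strand and the claim is immediate. For the arc from $a$ to $b$, $\hat K$ is a rising left U-turn, so $\Phi=M^{ac}JM^{cb}=M^{ab}$. For the arc from $b$ to $a$, it is a falling right U-turn. Then $\Phi$ is $M^{bc}\bar J^{-1}M^{ca}$ with entries multiplied in the opposite order, which is $M^{ba}$ by Lemma 4.

*Part 3.* Let $K'$ have the words $\epsilon'$ on $a$ and $\delta'$ on $b$. Then
$$\widehat{K\cdot K'}=(1_\epsilon\otimes\sigma_{\epsilon',\delta}\otimes1_{\delta'})\,(\hat K\otimes\hat K').$$
Here $\sigma_{\epsilon',\delta}$ is the braid in which the strands $\epsilon'$ coming from $a$ rise past the strands $\delta$ coming from $b$, with their projections to $\mathfrak B$ staying disjoint. So part 3 holds for $K,K'$ provided that
$$(u\otimes v)\,F(\sigma_{\epsilon',\delta})=v\otimes u\quad\text{for all rows $u$ of $G^a_{\epsilon'}$ and $v$ of $G^b_\delta$.}\tag{8}$$
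Applying one crossing at a time reduces (8) to the pairs of single signs $(\epsilon'_i,\delta_j)$ that occur.

Let $\alpha_+$ and $\beta_+$ be the corner arcs from $a$ and from $b$ to $c$, and let $\alpha_-,\beta_-$ be their reverses. For single signs, (8) says exactly that $\Phi(\beta_\delta\cdot\alpha_{\epsilon'})=\Phi(\beta_\delta)\Phi(\alpha_{\epsilon'})$. We treat the cases $(\epsilon',\delta)$ in turn.

*Case $(+,+)$.* The braid $\sigma_{+,+}$ is the negative crossing, with matrix $C^{-1}$. So (8) is Lemma 3(2).

*Case $(+,-)$.* The first case gives $\Phi(\beta_+\cdot\beta_-\cdot\alpha_+)=\Phi(\beta_+)\Phi(\beta_-\cdot\alpha_+)$. Join $\beta_+$ to $\beta_-$ by a rising left U-turn along $c$. The resulting arc retracts to a rising left U-turn along $b$. Fix the states of $\alpha_+$, and regard $\Phi(\beta_-\cdot\alpha_+)$ as a matrix in the states of $\beta_-$. Part 1 gives
$$M^{bc}J\,\Phi(\beta_-\cdot\alpha_+)=J\,\Phi(\alpha_+).$$
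Multiply on the left by $M^{cb}J^{-1}$ and use (4). We get $\Phi(\beta_-\cdot\alpha_+)=M^{cb}\,\Phi(\alpha_+)$, as required.

*Cases $(-,\pm)$.* Let $\beta=\beta_\pm$, with fixed states. The earlier cases give $\Phi(\beta\cdot\alpha_-\cdot\alpha_+)=\Phi(\beta\cdot\alpha_-)\Phi(\alpha_+)$. Joining $\alpha_-$ to $\alpha_+$ along $a$ gives, in the same way,
$$\Phi(\beta\cdot\alpha_-)\,JM^{ac}=\Phi(\beta)\,J.$$
Multiplying on the right by $J^{-1}M^{ca}$ gives $\Phi(\beta\cdot\alpha_-)=\Phi(\beta)M^{ca}$. ∎

## 5. Proof of the theorem

For an interior edge $E$, call the wall $E\times(0,1)$ *generic* for $K$ if:

- $K$ crosses it transversally;
- the crossing points have distinct heights;
- at these points the framing, taken modulo the tangent line, does not point straight down.

At a generic wall, turn the framing upward by the shorter rotation and cut $K$. If all walls are generic, this gives links $K_T$ over the triangles, whose isotopy classes do not change under small perturbations of $K$. Define
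$$\mathrm{Tr}\,K=\sum_{\text{states at the cut points}}\ \bigotimes_T\Phi(K_T).\tag{9}$$

**(A).** Choose a parallel copy $E'$ of each interior edge $E$, so that the pairs bound disjoint biangles. Suppose that the walls over both $E$ and $E'$ are generic. Cutting along $E'$ instead of $E$ moves the tangle $\tau$ between them from one triangle to the other. By Proposition 5(1), both versions of (9) equal the state sum in which $\tau$ is a separate piece with value $F(\tau)$. By Lemma 1, this value does not depend on the side from which the biangle is viewed. So the two versions agree.

Now take an isotopy. Each of the three genericity conditions fails in codimension one. After a small perturbation, no two walls fail to be generic at the same moment. At every moment we can therefore compute (9) using a generic member of each pair $\{E,E'\}$. The result is independent of these choices and locally constant in time, so it is constant. This proves (A), and extends $\mathrm{Tr}$ to all links.

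**Values in $\mathcal T(\lambda)$.** Suppose a strand crosses a side with state $i$. Number the vertices of that side $m=0,\dots,n$ from the traveller's right, and put
$$\kappa(m)=\mathbf 1_{m\ge i}-m/n.$$
The exponent $f_\gamma^\circ$ restricts to this function on each side that $\gamma$ crosses, and vanishes on the third side.

An entry of $F(\tau)$ vanishes unless the sum of the functions $\kappa$ over the endpoints is the same on both walls. Indeed, the nonzero entries of $C^{\pm1}$ only permute states, and the two ends of a U-turn with states $i,i^*$ have opposite functions $\kappa$.

By (7), every monomial of $\Phi(K_T)$ therefore has, on each side, the exponent $\sum\kappa$ over the endpoints on that side. In each term of (9) this exponent is the same in the two adjacent triangles. So $\mathrm{Tr}\,K\in\mathcal T(\lambda)$.

**(B), (C).** By (A), we may move the ball in which the relation takes place over the interior of a triangle. There the relation holds for $\Phi$.

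**(E), (F), (G).** Property (E) follows from Proposition 5(3), and (F) is a regrouping of the sum (9). For (G), split off the biangles by Proposition 5(1), and evaluate the stacked corner arcs by parts 2 and 3.

**(D).** Let $\omega^{1/2}=1$. The torus is commutative and all crossings are flips. So (7) is the product of the values of the components of $K_T$, and crossing changes do not affect it. Up to crossing changes, each arc of $K_T$ is a corner arc or a U-turn, with kinks.

Each component of $K$ thus contributes to (9) the trace of the product of the matrices $M^{rs}$ and $J^{\pm1}$ met along it, with a factor $(-1)^{n-1}$ for each kink. Here $J^{-1}$ is the classical clockwise U-turn matrix. This is the definition of the classical trace polynomial in [D1, §2.7], with each edge matrix split into two halves, one in each adjacent triangle. The two halves flanking a U-turn cancel, because their exponents $\kappa$ are opposite. (A component that meets no edge contributes $\pm n$. For $n=3$ this is $3$, the trace of the empty product.) ∎
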